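\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\imag}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\arraystretch}{1.2}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification of simple lattices with
Borcherds products of singular weight}
\author{Claude}
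\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Opitz and Schwagenscheidt showed that exactly nine of the $39$ simple lattices
of signature $(2,n)$, $n\geq 3$, carry a Borcherds product of singular weight
whose input has nonnegative principal part. Their proof combines estimates for
Eisenstein coefficients with a computer calculation for each lattice. We give a
proof that needs neither. From Hecke's Eisenstein series of weight $2$ and a
theta series we obtain a formula for the weight of a Borcherds product as a
weighted count of lattice vectors. One counting argument then excludes thirty
lattices, and the same formula gives products on the other nine.
\end{abstract}

\section{Introduction}

The multiplicative lift of Borcherds \cite{Bor98} turns a weakly holomorphic
modular form $f$ for the Weil representation of an even lattice $L$ of signature
$(2,n)$ into a meromorphic orthogonal modular form $\Psi_f$, which is holomorphic
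if the principal part of $f$ is nonnegative. For $n\geq 3$, a nonconstant
holomorphic orthogonal modular form has weight at least $\frac n2-1$. Products of
this \emph{singular} weight are rare, and they are closely tied to generalized
Kac--Moody algebras.

Reflective products of singular weight were classified, under assumptions on the
level, by Scheithauer \cite{Sch06,Sch17}. Wang and Williams \cite{WW23} showed that
every holomorphic product of singular weight is reflective on a suitable lattice.
Recently, Sun, Wang and Williams \cite{SWW26} classified these products on
lattices that split two unimodular hyperbolic planes, and Li and Wang \cite{LW26}
proved a general finiteness theorem.

Another line of work concerns \emph{simple} lattices, on which the principal part
of $f$ can be prescribed freely. By Bruinier, Ehlen and Freitag \cite{BEF16} there
are $39$ of them with $n\geq 3$. Dittmann, Hagemeier and Schwagenscheidt
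\cite{DHS15} treated those of square free level, and Opitz and Schwagenscheidt
settled the general case. The purpose of this note is to give a simpler proof of
their theorem.

\begin{Theorem}[\cite{OS19}, Theorem 1.1]\label{thm:main}
A simple lattice of signature $(2,n)$, $n\geq 3$, admits a holomorphic Borcherds
product of weight $\frac n2-1$ whose input has nonnegative principal part if and
only if it is isomorphic to one of the following nine lattices.
\[
\begin{array}{|c|l||c|l|}
\hline
n&\text{lattice}&n&\text{lattice}\\ \hline\hline
3&A_1(-1)\oplus U\oplus U(4)    &4 &A_2(-1)\oplus U(3)\oplus U(3)\\
3&A_1(-1)\oplus U(2)\oplus U(4) &6 &D_4(-1)\oplus U(2)\oplus U(2)\\
3&A_1(-1)\oplus U(4)\oplus U(4) &10&E_8(-1)\oplus U\oplus U(2)\\
3&A_1(-2)\oplus U(2)\oplus U(2) &26&3E_8(-1)\oplus U\oplus U\\
3&A_1(-4)\oplus U\oplus U       &  &\\ \hline
\end{array}
\]
\end{Theorem}

As usual, $U$ is the even unimodular lattice of signature $(1,1)$, the root
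lattices $A_r,D_r,E_r$ are positive definite, and $L(j)$ is $L$ with its quadratic
form multiplied by $j$.

The only earlier proof that we know is the original one. It expresses the weight
of $\Psi_f$ through the coefficients of an Eisenstein series of weight
$\frac n2+1$. Starting from the formula of Bruinier and Kuss \cite{BK01}, it bounds
these coefficients from below by estimating local representation numbers, divisor
sums and $L$-values. The coefficients not excluded by the bound are then found by
computer, lattice by lattice.

Our starting point is that any holomorphic modular form with the same weight,
representation and constant term computes the weight of $\Psi_f$ equally well, and
that such a form can be written down directly.

\begin{Theorem}\label{thm:form}
For each $N\geq 1$ there are a $q$-series $\cE$, with constant term $\e_0$ and all
other coefficients nonpositive, and a vector $\vv$ with nonnegative entries, with
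the following property. If $K$ is a positive definite even lattice of rank
$r\geq 1$ with vector valued theta series $\Theta_K$, then
\[
\Phi=\cE\otimes\Theta_K-\frac{24}{r}\,\vv\otimes q\frac{d}{dq}\Theta_K
\]
is a holomorphic modular form of weight $\frac r2+2$ for the dual Weil
representation of $K(-1)\oplus U(N)\oplus U(N)$.
\end{Theorem}

Both $\cE$ and $\vv$ are elementary, see \eqref{eq:defEv}. Pairing $f$ with $\Phi$
writes twice the weight of $\Psi_f$ as a sum $\Sigma_1+\Sigma_2$, and the weight is
singular when this sum equals $r=n-2$. On the thirty simple lattices missing from
Theorem~\ref{thm:main}, $\Sigma_1$ is a nonnegative integer multiple of a number
larger than $r$. The nonzero terms of $\Sigma_2$ are at least $\frac12$, and by
Weyl group symmetry there are at least $2r$ of them if there are any. This leaves
only a case of equality, which is quickly excluded. No bound on the pole order of
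$f$ is needed. Like \cite{OS19}, we take the list of simple lattices from
\cite{BEF16}; all further calculations are done by hand below.

For $N=1$ our weight formula is a known identity for Jacobi forms of weight $0$,
see Gritsenko \cite[Proposition 2.2]{Gri12}. It goes back to Borcherds
\cite[Section 10]{Bor98} and Gritsenko and Nikulin \cite{GN98}. Kudla \cite{Kud16}
uses Borcherds' identity for general lattices, and passes to the same kind of
sublattice as we do. The Serre derivative of a theta series is used in a similar
way in \cite{BHKRY}. What we add is the series $\cE$, which takes the place of
$E_2$ in level $N$ and isolates the weight from the other constant terms of $f$,
and the counting argument.

Section~\ref{sec:prelim} fixes notation and realizes the simple lattices in terms
of $2\times 2$ matrices. Theorem~\ref{thm:form} and the weight formula are proved
in Section~\ref{sec:eis}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.
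The appendix contains the list from \cite{BEF16}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vector valued modular forms}

We write $e(x)=e^{2\pi ix}$ and $q=e(z)$, and we put $\delta_x=1$ if $x=0$ and
$\delta_x=0$ otherwise. Let $(L,Q)$ be an even lattice of signature $(b^+,b^-)$
with dual lattice $L'$. In the Weil representation $\rho_L$, the standard
generators of $\Mp_2(\Z)$ act on the basis $(\e_\gamma)$ of $\C[L'/L]$ by
\begin{equation}\label{eq:weil}
\rho_L(T)\e_\gamma=e(Q(\gamma))\e_\gamma,\qquad
\rho_L(S)\e_\gamma=\frac{e((b^--b^+)/8)}{\sqrt{|L'/L|}}
\sum_{\gamma'\in L'/L}e(-(\gamma,\gamma'))\e_{\gamma'}.
\end{equation}
The dual representation is $\rho_L^*=\rho_{L(-1)}$. Orthogonal sums of lattices
give tensor products, and $\rho_L$ commutes with the isometries of $L'/L$.

We write a weakly holomorphic modular form of weight $k$ for $\rho_L$ as
$f=\sum_\gamma f_\gamma\e_\gamma$ with $f_\gamma=\sum_m a_f(\gamma,m)q^m$. The terms
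with $m<0$ form its \emph{principal part}. We need three standard facts.
\begin{enumerate}
\item[(a)] Let $L_0\subset L$ have finite index. For $\lambda\in L_0'$ put
$f_\lambda=f_{\lambda+L}$ if $\lambda\in L'$, and $f_\lambda=0$ otherwise. By
\eqref{eq:weil} and the orthogonality of the characters of $L/L_0$, this defines a
modular form for $\rho_{L_0}$. Accordingly, we set $a_f(\lambda,m)=0$ for
$\lambda\notin L'$.
\item[(b)] If $\Phi$ is a holomorphic modular form of weight $2-k$ for $\rho_L^*$,
then $\sum_\gamma f_\gamma\Phi_\gamma$ has weight $2$ for $\SL_2(\Z)$. Its constant
term is therefore zero, by the residue theorem.
\item[(c)] If $(K,P)$ is a positive definite even lattice of rank $r$, then
$\Theta_K=\sum_{\mu\in K'}q^{P(\mu)}\e_{\mu+K}$ has weight $\frac r2$ for $\rho_K$
\cite[Theorem 4.1]{Bor98}. Hence its Serre derivative
$q\frac d{dq}\Theta_K-\frac r{24}E_2\Theta_K$ has weight $\frac r2+2$. Here
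$E_2=1-24\sum_{m\geq1}\sigma_1(m)q^m$.
\end{enumerate}

\subsection{Borcherds products}

Let $L$ have signature $(2,n)$ with $n\geq 3$ and contain an isotropic plane, as all
our lattices will. A weakly holomorphic modular form $f$ of weight $1-\frac n2$ for
$\rho_L$ satisfies $a_f(-\gamma,m)=a_f(\gamma,m)$. For $\lambda\in L'$ of negative
norm, $\lambda^\perp$ denotes the divisor of those positive definite planes in
$L\otimes\R$ that are orthogonal to $\lambda$.

\begin{Theorem}[\cite{Bor98}, Theorem 13.3; \cite{Bru02}, Theorem 3.22]
If the principal part of $f$ is integral, then $f$ lifts to a meromorphic modular
form $\Psi_f$ for the discriminant kernel of $L$, with a multiplier system of
finite order. Its weight is $a_f(0,0)/2$, and its divisor is
$\frac12\sum_{\lambda\in L',\,Q(\lambda)<0}a_f(\lambda,Q(\lambda))\,\lambda^\perp$.
\end{Theorem}

We call $f$ \emph{admissible} if its principal part has coefficients in
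$\Z_{\geq0}$. Thus Theorem~\ref{thm:main} asks which simple lattices have an
admissible form with $a_f(0,0)=n-2$.

\subsection{Simple lattices}\label{sec:models}

The lattice $L$ is \emph{simple} if $\rho_L^*$ has no nonzero cusp form of weight
$\frac n2+1$. In that case every finite sum $\sum a(\gamma,m)q^m\e_\gamma$ with
$m<0$, $m\in Q(\gamma)+\Z$ and $a(-\gamma,m)=a(\gamma,m)$ occurs as a principal part
in weight $1-\frac n2$, see \cite{Bor99} or \cite[Theorem 1.17]{Bru02}.

Let $(K,P)$ be a positive definite even lattice of rank $r\geq1$, and let $M\mid N$
be positive integers. The space
\[
V=\Mat_2(\Q)\oplus(K\otimes\Q),\qquad Q(X,\mu)=-\frac{\det X}{N}-P(\mu),
\]
has signature $(2,n)$ with $n=r+2$. Its first summand contains the mutually dual
lattices
\[
\Lambda_{M,N}=\begin{pmatrix}N\Z&M\Z\\N\Z&N\Z\end{pmatrix},\qquad
\Lambda_{M,N}'=\begin{pmatrix}\Z&\Z\\ \frac NM\Z&\Z\end{pmatrix}.
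\]
We put $L(M,N,K)=\Lambda_{M,N}\oplus K\cong K(-1)\oplus U(M)\oplus U(N)$. Of the
$39$ simple lattices in the appendix, $37$ have this form. For them we set
$\Lambda=\Lambda_{M,N}$.

The other two are $S_8\oplus U$ and $S_8\oplus U(2)$. For both we take
$(M,N,K)=(2,4,A_1(4))$, written as $K=8\Z$ and $K'=\Z$ with $P(\mu)=\mu^2/16$. The
vectors
\[
(0,8),\qquad \bigl(\sm0002,4\bigr),\qquad \bigl(\sm2002,0\bigr)
\]
have Gram matrix $S_8$. Adjoining $\sm0040$ and either $\sm0100$ or $\sm0200$ gives
the two lattices. We set $\Lambda=\Lambda_{2,4}+2\Z I$, where $I$ is the identity
matrix. Pairing with the generators shows that in both cases
\begin{equation}\label{eq:S8}
\bigl(\sm abcd,\mu\bigr)\in L'\quad\Longrightarrow\quad
a\equiv d\equiv\mu\ \text{ and }\ c\equiv0\pmod 2.
\end{equation}

In this way every simple lattice $L$ comes with data $(M,N,K,\Lambda)$ such that
\[
L(N,N,K)\subset L(M,N,K)\subset\Lambda\oplus K\subset L\subset V.
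\]

\section{Eisenstein series and the weight formula}\label{sec:eis}

Let $L_0=L(N,N,K)$. Then $\rho_{L_0}^*=\rho_\cM\otimes\rho_K$, where $\rho_\cM$ is
the Weil representation of the discriminant form $\cM=\Mat_2(\Z/N\Z)$, which has
quadratic form $\det/N$ and signature $0$. The group $G=\SL_2(\Z/N\Z)$ acts
isometrically on $\cM$ by left multiplication. For $X\in\cM$ we put
$\bar\e_X=\frac1{|G|}\sum_{g\in G}\e_{gX}$ and
\begin{equation}\label{eq:defv}
v(X)=\frac1N\cdot
\frac{\#\{C\in\mathcal C: C\text{ contains both columns of }X\}}{\#\mathcal C},
\end{equation}
where $\mathcal C$ is the set of cyclic subgroups of order $N$ in $(\Z/N\Z)^2$. Note
that $v(0)=1/N$, and that $v(X)=0$ unless $\det X\equiv0\pmod N$. Let $\cR$ be the
set of integral matrices $\sm ab0d$ with $a,d>0$ and $0\leq b<d$. We define
\begin{equation}\label{eq:defEv}
\cE=\e_0-24\sum_{X\in\cR}q^{\det(X)/N}\,\bar\e_X,\qquad
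\vv=\sum_{X\in\cM}v(X)\e_X.
\end{equation}

\begin{Lemma}\label{lem:E}
The vector $\vv$ is invariant under $\rho_\cM$, and $\cE-E_2\vv$ is a holomorphic
modular form of weight $2$ for $\rho_\cM$.
\end{Lemma}

\begin{proof}
For $(a,t)\in(\Z/N\Z)^2$, Hecke's Eisenstein series
\[
H_{(a,t)}(z)=-\frac{\pi}{N^2\imag z}
+\delta_a\sum_{0\neq l\equiv t\,(N)}\frac1{l^2}
-\frac{4\pi^2}{N^2}\sum_{\substack{jl>0\\ j\equiv a\,(N)}}|l|\,e(lt/N)\,q^{jl/N}
\]
satisfies $H_{(a,t)}|_2\,g=H_{(a,t)g}$ for all $g\in\SL_2(\Z)$, see \cite{Hec27} or
\cite[Section 4.6]{DS05}. Consider its Fourier transform in $t$,
\[
F_{a,d}=\frac3{\pi^2}\sum_{t\,(N)}e(-dt/N)H_{(a,t)}
=-\frac{3\delta_d}{\pi N\imag z}+\delta_a\beta(d)
-\frac{12}N\sum_{\substack{jl>0\\ (j,l)\equiv(a,d)\,(N)}}|l|\,q^{jl/N},
\]
where $\beta(d)=\frac3{\pi^2}\sum_{l\neq0}e(-dl/N)\,l^{-2}$. From $(a,t)T=(a,a+t)$,
$(a,t)S=(t,-a)$ and Fourier inversion we get
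\[
F_{a,d}|_2T=e(ad/N)F_{a,d},\qquad
F_{a,d}|_2S=\frac1N\sum_{a',d'\,(N)}e\bigl(-(ad'+a'd)/N\bigr)F_{a',d'}.
\]
So $(F_{a,d})$ transforms with the Weil representation of the diagonal matrices in
$\cM$. Their orthogonal complement consists of the antidiagonal matrices, and for
these the vector $\sum_b\e_{\sm0b00}$ is invariant by \eqref{eq:weil}. Taking the
tensor product and averaging over $G$, we find that
\[
F=\sum_{a,b,d\,(N)}F_{a,d}\,\bar\e_{\sm ab0d}
\]
transforms with weight $2$ for $\rho_\cM$. We compute what the three terms of
$F_{a,d}$ contribute to $F$.

The first term gives $-\frac3{\pi\imag z}$ times
$\frac1N\sum_{a,b}\bar\e_{\sm ab00}$. This vector equals $\vv$, since $G$ is
transitive on $\mathcal C$. It is invariant, because $\sum_a\e_{\sm a000}$ and
$\sum_b\e_{\sm0b00}$ are invariant in the two tensor factors.

The second term gives $\sum_{b,d}\beta(d)\bar\e_{\sm0b0d}$. For every $k\mid N$, the
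sum of $\beta(d)$ over the columns $\binom bd$ of order dividing $k$ is
$\frac{3k^2}{\pi^2}\sum_{0\neq l\in k\Z}l^{-2}=1$. Hence the sum over the columns of
order exactly $k$ vanishes for $k>1$. These columns form one $G$-orbit, so the
contribution is $\e_0$.

In the third term, $(j,l)$ and $(-j,-l)$ contribute equally, as $-I\in G$. Since
$\sm1101\in G$, the function $b\mapsto\bar\e_{\sm jb0l}$ has period $l$ as well as
$N$. For $l>0$ we may thus replace $\frac lN\sum_{b\,(N)}$ by $\sum_{0\leq b<l}$, and
the contribution is $\cE-\e_0$.

Altogether $F=\cE-\frac3{\pi\imag z}\vv$. As $E_2-\frac3{\pi\imag z}$ transforms with
weight $2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
We have
\[
\Phi=(\cE-E_2\vv)\otimes\Theta_K
-\frac{24}r\,\vv\otimes\Bigl(q\frac d{dq}\Theta_K-\frac r{24}E_2\Theta_K\Bigr),
\]
and both summands are holomorphic modular forms by Lemma~\ref{lem:E} and (c).
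\end{proof}

\begin{Corollary}[Weight formula]\label{cor:weight}
Let $L\subset V$ be an even lattice containing $L_0$, and let $f$ be a weakly
holomorphic modular form of weight $-\frac r2$ for $\rho_L$. Then
$a_f(0,0)=\Sigma_1+\Sigma_2$, where
\begin{align*}
\Sigma_1&=\frac{24}{|G|}\sum_{X\in\cR}\ \sum_{g\in G}\ \sum_{\mu\in K'}
a_f\bigl((gX,\mu),Q(X,\mu)\bigr),\\
\Sigma_2&=\sum_{X\in\cM}\ \sum_{0\neq\mu\in K'}
\Bigl(\frac{24P(\mu)}r\,v(X)-\delta_X\Bigr)a_f\bigl((X,\mu),-P(\mu)\bigr).
\end{align*}
Both sums are finite and involve only the principal part of $f$.
\end{Corollary}

\begin{proof}
Regard $f$ as a form for $\rho_{L_0}$ by (a). By \eqref{eq:defEv}, the constant term
of $\sum_\gamma f_\gamma\Phi_\gamma$ is $a_f(0,0)-\Sigma_1-\Sigma_2$. It vanishes by
(b).
\end{proof}

As an illustration, take $L_0=L(4,4,A_1)$. This lattice is simple, so $\Phi$ must be
the Eisenstein series. With $\vartheta=\sum_{j\in\Z}q^{j^2}$, its $\e_0$-component is
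\[
E_2(4z)\vartheta-6q\frac d{dq}\vartheta=1-10q-70q^4-48q^5-120q^8-250q^9-\dots,
\]
in agreement with the machine computation in \cite[Section 4]{OS19}.

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $L$ be a simple lattice with data $(M,N,K,\Lambda)$ as in
Section~\ref{sec:models}, and let $f$ be admissible. We have to decide whether
$\Sigma_1+\Sigma_2=r$ is possible. Let $G_M\subset G$ be the subgroup generated by
$-I$ and $\sm1M01$, and put $h=24|G_M|/|G|$.

\begin{Lemma}\label{lem:first}
We have $\Sigma_1\in h\Z_{\geq0}$.
\end{Lemma}

\begin{proof}
The innermost sum in $\Sigma_1$ is a nonnegative integer, so it suffices to show
that it depends only on the coset $G_Mg$. Replacing $g$ by $-g$ is compensated by
$\mu\mapsto-\mu$. Left multiplication by $\sm1M01$ preserves $\Lambda_{M,N}'$, outside
of which the coefficients vanish. It changes $\sm abcd\in\Lambda'_{M,N}$ by
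$\sm{Mc}{Md}00\in\Lambda_{M,N}\subset L$, so it leaves each coefficient unchanged.
\end{proof}

In $\Sigma_2$ we group the matrices into cosets $\alpha\in\Mat_2(\Z)/\Lambda$. Let
$v_\alpha$ be the sum of $v(X)$ over the classes $X\in\cM$ contained in $\alpha$. We
call a pair $(\alpha,\mu)$ with $0\neq\mu\in K'$ \emph{active} if $v_\alpha\neq0$ and
$a_f((\alpha,\mu),-P(\mu))\neq0$. Since $v_0\neq0$, we have
\begin{equation}\label{eq:second}
\Sigma_2=\sum_{(\alpha,\mu)\text{ active}}
\omega(\alpha,\mu)\,a_f\bigl((\alpha,\mu),-P(\mu)\bigr),
\end{equation}
where $\omega(\alpha,\mu)=t(\mu)v_\alpha-\delta_\alpha$ and $t(\mu)=24P(\mu)/r$.

The values of $v$ that we need can be read off from \eqref{eq:defv}. If $N=p$ is
prime, then $\#\mathcal C=p+1$, and $v(X)=\frac1{p(p+1)}$ for $X$ of rank one. If
$N=4$, then $\#\mathcal C=6$. A column of order $4$ lies in one member of
$\mathcal C$ and a column of order $2$ in two, so
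\begin{equation}\label{eq:v4}
24\,v(X)=\begin{cases}
1&\text{if $X$ has an odd entry and }\det X\equiv0\pmod 4,\\
6,\ 2,\ 0&\text{if $X=2Y$ and $Y$ has rank $0,\ 1,\ 2$ modulo $2$, respectively.}
\end{cases}
\end{equation}

\subsection{Nonexistence}

Suppose that $L$ is one of the thirty simple lattices not listed in
Theorem~\ref{thm:main}.

\begin{Lemma}\label{lem:table}
The numbers $r$ and $h$, and every active pair $(\alpha,\mu)$, satisfy the following
table. In particular, $h>r$ and $\omega(\alpha,\mu)\geq\frac12$.
\[
\begin{array}{|c||c|c||c||c|c||c|c|}
\hline
&&&&\multicolumn{2}{c||}{\alpha=0}&\multicolumn{2}{c|}{\alpha\neq0}\\
(M,N)&r\leq&h&t(\mu)\geq&v_\alpha&\omega\geq&v_\alpha\geq&\omega\geq\\ \hline\hline
(1,1)&16&24&3/2&1  &1/2&-   &-  \\
(1,2)&4 &8 &3  &2/3&1  &1/3 &1  \\
(1,3)&2 &6 &4  &1/2&1  &1/4 &1  \\
(2,2)&3 &4 &3  &1/2&1/2&1/6 &1/2\\
(3,3)&1 &2 &6  &1/3&1  &1/12&1/2\\
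(2,4)&1 &2 &6  &1/3&1  &1/6 &1  \\ \hline
\end{array}
\]
The last row refers to $S_8\oplus U$ and $S_8\oplus U(2)$.
\end{Lemma}

\begin{proof}
The ranks are taken from the appendix, and the quotients $|G_M|/|G|$ in the six rows
are $1,\frac26,\frac6{24},\frac16,\frac2{24},\frac4{48}$. The bounds on $\omega$ follow
from the other columns.

Consider the first five rows. The minima of the dual root lattices
\cite[Chapter 4]{CS99} give the bounds on $t$:
\begin{equation}\label{eq:min}
\begin{array}{c|ccccccc}
K&A_r&D_r&E_6&E_7&E_8&2E_8&A_1(j)\\ \hline
\min P&\frac r{2(r+1)}&\frac12&\frac23&\frac34&1&1&\frac1{4j}\\
\min t&\frac{12}{r+1}&\frac{12}r&\frac83&\frac{18}7&3&\frac32&\frac6j
\end{array}
\end{equation}
If $M=N$, then $\alpha$ is a single element of $\cM$, and $v_\alpha$ was given above. If
$(M,N)=(1,p)$, then $\alpha\subset\Lambda'$ consists of the $p$ matrices $\sm a*0d$ in
$\cM$, where $a$ and $d$ are fixed and $ad=0$. Hence $v_\alpha=\frac1{p+1}$ for
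$\alpha\neq0$, and $v_0=\frac1p+\frac{p-1}{p(p+1)}=\frac2{p+1}$.

For the last row, choose $X=\sm abcd\in\alpha$ with $v(X)\neq0$. Then $4\mid\det X$, so
$a,c,d$ and $\mu$ are even by \eqref{eq:S8}. This gives $t(\mu)\geq6$. Modulo $4$, the
coset $\alpha$ consists of the four matrices $X+2\sm xy0x$ with $x,y\in\{0,1\}$, and we
apply \eqref{eq:v4} to them. If $b$ is odd, then $4\mid c$ and all four have
$v=\frac1{24}$. If $b$ is even, write $X=2Y$, so that $\det Y$ is even. Modulo $2$, the
determinant of $Y+\sm xy0x$ is then linear in $(x,y)$, because $x^2=x$. It has at least
two zeros, so two of the four matrices have $v\geq\frac2{24}$. In both cases
$v_\alpha\geq\frac16$. Finally, $v_0=\frac{6+2+0+0}{24}=\frac13$.
\end{proof}

Assume now that $a_f(0,0)=r$. By Lemmas~\ref{lem:first} and~\ref{lem:table}, we have
$\Sigma_2\geq0$, and $\Sigma_1$ is either $0$ or larger than $r$. Therefore
$\Sigma_1=0$ and $\Sigma_2=r$. In particular, there is an active pair $(\alpha,\mu)$.

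Let $W$ be the group of automorphisms of $K$ that act trivially on $K'/K$. Since
$K\subset L$, all pairs $\pm(\alpha,w\mu)$ with $w\in W$ are active. The action of $W$
on $K\otimes\R$ is irreducible. Indeed, this is trivial for $r=1$. For $r>1$ the group
$W$ contains the Weyl group of $K$, and the only reducible root lattice that occurs is
$2E_8$, where $W$ also interchanges the summands. So the vectors $\pm w\mu$ span
$K\otimes\R$, and there are at least $2r$ active pairs.

Each active pair contributes at least $\frac12$ to \eqref{eq:second}. Hence there are
exactly $2r$ of them, and $\omega(\alpha,\mu)=\frac12$. By Lemma~\ref{lem:table} and
\eqref{eq:min}, this value of $\omega$ leaves two possibilities.
\begin{itemize}
\item $K$ is $A_3$, $A_7$ or $2E_8$, and $\mu$ is a minimal vector of $K'$. Then there
are $8$, $16$ or $480$ vectors $\pm w\mu$, respectively.
\item $L=L(3,3,A_1)$ and $\alpha\neq0$. Then $\alpha\neq-\alpha$ and $-1\in W$, so the
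four pairs $(\pm\alpha,\pm\mu)$ are active.
\end{itemize}
In either case there are more than $2r$ active pairs. This contradiction shows that
no admissible form on $L$ lifts to a product of singular weight.

\subsection{Existence}

Let $L=L(M,N,K)$ be one of the nine lattices in Theorem~\ref{thm:main}, and let
$\lambda\in L'$ have negative norm. As $L$ is simple, there is an admissible form $f$
with principal part $q^{Q(\lambda)}(\e_\lambda+\e_{-\lambda})$ if $2\lambda\notin L$,
and $q^{Q(\lambda)}\e_\lambda$ if $2\lambda\in L$. We choose $\lambda$ such that
$a_f(0,0)=r$.

For the following five lattices, which all have $h=r$, we take $\lambda=(I,0)$.
\[
\begin{array}{c|ccccc}
(M,N,K)&(1,1,3E_8)&(1,2,E_8)&(2,2,D_4)&(3,3,A_2)&(4,4,A_1)\\ \hline
h&24&8&4&2&1
\end{array}
\]
The only vector of norm $-1/N$ in $\cR\times K'$ is $(I,0)$, and $g\in G$ lies in
$\pm I+\Lambda$ exactly when $g\in G_M$. Hence $\Sigma_1=h$. If $N>1$, then $v$ vanishes
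on $\pm I+\Lambda$, so no pair is active. If $N=1$, then $r=24$, and every active pair
has $P(\mu)=1$ and thus $\omega=0$. In both cases $\Sigma_2=0$ and $a_f(0,0)=h=r$.

The remaining four lattices have $K=A_1(j)$. We take $\lambda=(X_0,\mu_0)$, where
$\mu_0$ generates $K'$ and $X_0$ is given below, and we put $\alpha=X_0+\Lambda$.
\[
\begin{array}{c|c|c|c|c}
(M,N,K)&X_0&t(\mu_0)&v_\alpha&\omega(\alpha,\mu_0)\\ \hline
(1,1,A_1(4))&0&3/2&1&1/2\\
(2,2,A_1(2))&0&3&1/2&1/2\\
(1,4,A_1),\ (2,4,A_1)&\sm2142&6&1/12&1/2
\end{array}
\]
In the last row, $\alpha$ consists modulo $4$ of the matrices $\sm2b02$ with
$b\equiv1\pmod M$. By \eqref{eq:v4}, the two with odd $b$ have $v=\frac1{24}$, and any
with even $b$ have $v=0$.

In each case $\det X_0=0$, so $Q(\lambda)=-P(\mu_0)$. A nonzero term of $\Sigma_1$ would
have $\mu\in\pm\mu_0+K$, hence $\mu\neq0$, and $P(\mu)=P(\mu_0)-\det(X)/N<P(\mu_0)$. This
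is impossible, so $\Sigma_1=0$. Since $2X_0\in\Lambda$, the active pairs are exactly
$(\alpha,\pm\mu_0)$. Therefore $a_f(0,0)=\frac12+\frac12=r$, and
Theorem~\ref{thm:main} is proved.\qed

\section*{Appendix: Simple lattices}

By \cite{BEF16} there are, up to isomorphism, exactly $39$ simple lattices of
signature $(2,n)$ with $n\geq3$. We use the representatives reproduced in the appendix
of \cite{OS19}, where the entry for the genus $2^{+4}4_7^{+1}$ should read
$A_1(-2)\oplus U(2)\oplus U(2)$. Two of them are $S_8\oplus U$ and $S_8\oplus U(2)$,
with the Gram matrix
\[
S_8=\begin{pmatrix}-8&-4&0\\-4&-2&-1\\0&-1&-2\end{pmatrix}.
\]
The others are the lattices $K(-1)\oplus U(M)\oplus U(N)$ below, which we have sorted
by $(M,N)$.
\[
\begin{array}{|c|l|l|}
\hline
(M,N)&K\text{ (not in Theorem~\ref{thm:main})}
     &K\text{ (in Theorem~\ref{thm:main})}\\ \hline\hline
(1,1)&A_1,\dots,A_7,\ D_4,\dots,D_7,\ E_6,\ E_7,\ E_8,&A_1(4),\ 3E_8\\
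     &2E_8,\ A_1(2),\ A_1(3)&\\ \hline
(1,2)&A_1,\ A_2,\ A_3,\ D_4,\ A_1(2)&E_8\\ \hline
(1,3)&A_1,\ A_2&\\ \hline
(2,2)&A_1,\ A_2,\ A_3&A_1(2),\ D_4\\ \hline
(3,3)&A_1&A_2\\ \hline
(1,4),\ (2,4),\ (4,4)&&A_1\\ \hline
\end{array}
\]

\end{document}
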